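\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,tikz-cd,fullpage,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\un}{{\underline{n}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\IH}{I\!H}
\newcommand{\real}{\mathsf{r}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IM}{IM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
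\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Motivic Hodge-to-singular correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Hodge-to-singular correspondence of Mauri and Migliorini is induced by algebraic cycles. It lifts to an isomorphism of relative Chow motives over the whole Hitchin base, in every rank, degree and characteristic. In particular, singular Dolbeault moduli spaces have intersection motives. Over the complex numbers, we also lift the Ng\^o strings and the relative hard Lefschetz theorem to Chow motives in arbitrary degree, and we show that the correspondence is compatible with cup products.
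\end{abstract}
\maketitle

Fix a smooth projective connected curve $C$ of genus $g\geq 2$ over an algebraically closed field $k$ of any characteristic, and integers $n\geq 1$ and $d$.

We write $M(n,d)$ for the \emph{Dolbeault moduli space}, whose points are the polystable Higgs bundles $(E,\phi\colon E\to E\otimes\omega_C)$ of rank $n$ and degree $d$. The characteristic polynomial of $\phi$ defines the \emph{Hitchin fibration}
\[
\chi(n,d)\colon M(n,d)\to A_n\coloneqq\bigoplus_{i=1}^nH^0(C,\omega_C^{\otimes i}),
\]
a projective morphism to an affine space of dimension $c_n\coloneqq n^2(g-1)+1$; see \cite{Nit}. If $e$ is coprime to $n$, then $M(n,e)$ is smooth.

For $k=\CC$, Mauri and Migliorini found that the complex $R\chi(n,e)_*\QQ$ can be assembled from the singular strata of $M(n,d)$, for any $d$. Their \emph{Hodge-to-singular correspondence} \cite[Thm 1.1]{MM} is an isomorphism of complexes of mixed Hodge modules over the locus $A_n^{\mathrm{red}}$ of reduced spectral curves; see also \cite{dCHM,MMP}. Davison, Hennecart and Schlegel Mejia \cite{DHS} extended it to all of $A_n$, using the $\chi$-independence theorem of Kinjo and Koseki \cite{KK}. The latter theorem has since been made explicit through Hecke operators, and extended to other symplectic surfaces, in \cite{DHKSV}. These results are cohomological, and hold in characteristic zero. The known results on algebraic cycles concern the smooth spaces. Hoskins and Pepin Lehalleur \cite{HPL} showed that the motive of $M(n,e)$ does not depend on $e$. Over $\CC$, Maulik, Shen and Yin \cite{MSY} proved this relatively over $A_n$, and lifted the decomposition of $R\chi(n,e)_*\QQ$ by perverse degree to Chow motives.

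The introduction of \cite{MM} stresses that the correspondence does not come from a direct geometric relation between the two moduli spaces. The purpose of this article is to supply such a relation. We construct an algebraic cycle that realises the correspondence over the whole Hitchin base, in any characteristic, and that is invertible modulo rational equivalence. Thus the relative motive of $M(n,e)$ has the shape that a semismall resolution $M(n,e)\to M(n,d)$ would impose on it. The construction uses none of the cohomological versions above.

\section{Main results}\label{sec:main}

\subsection{Motivic Hodge-to-singular correspondence}
Let $\mathcal P_d$ be the set of partitions $\un=\{n_1,\dots,n_r\}$ of $n$ for which all the numbers $d_i\coloneqq n_id/n$ are integers. For $\un\in\mathcal P_d$, the direct sums of pairwise non-isomorphic stable Higgs bundles of ranks $n_i$ and degrees $d_i$ form a locally closed subset $M^\circ_\un(d)\subseteq M(n,d)$. We denote its closure by $M_\un(d)$. It has codimension $2b_\un$, where
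\[
b_\un\coloneqq c_n-\sum_ic_{n_i}=\sum_{i<j}n_in_j(2g-2)-r+1 .
\]
The integer $b_\un$ is the codimension of the image $S_\un$ of the multiplication map $\prod_iA_{n_i}\to A_n$.

Ordering the summands gives a Galois cover of $M^\circ_\un(d)$, whose group is the stabiliser $\fS_\un\subseteq\fS_r$ of $(n_1,\dots,n_r)$. Let $\Lie_r$ be the multilinear part of the free Lie algebra on $r$ generators. It is a rational form of the representation of $\fS_r$ induced from a faithful character of the group generated by an $r$-cycle. Let $\cL_\un$ be the associated local system on $M^\circ_\un(d)$. By \cite[Rmk 10.1]{MM}, this is the local system that appears in \cite[Thm 1.1]{MM}.

We write $\CHM(S)$ for the category of Chow motives over a variety $S$, with rational coefficients \cite{CH}; see \S\ref{sec:motives}. A rational local system with finite monodromy on a smooth variety is regarded as an Artin motive. The following notion is modelled on \cite{Wil}.

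\begin{defn}[Intersection motive]
Let $Q$ be a motive over a dense open subset of a variety $Y$. An \emph{intersection motive} $\IM(Y,Q)$ is an object of $\CHM(Y)$ that is generically isomorphic to $Q$, and whose generically zero endomorphisms are all nilpotent.
\end{defn}

It is unique up to isomorphism (Lemma \ref{lem:supports}). Its existence is conjectural in general, even for $Q=\QQ$.

\begin{thm}[Motivic Hodge-to-singular correspondence]\label{thm:main}
Let $d$ and $e$ be integers with $\gcd(n,e)=1$. For every $\un\in\mathcal P_d$ the intersection motive $\IM(M_\un(d),\cL_\un)$ exists, and its realisation is $\IC(M_\un(d),\cL_\un)$. There is an isomorphism in $\CHM(A_n)$
\begin{equation}\label{eq:main}
h(M(n,e))\simeq\bigoplus_{\un\in\mathcal P_d}\chi(n,d)_*\IM(M_\un(d),\cL_\un)\langle b_\un\rangle .
\end{equation}
In particular, there are isomorphisms of rational Chow groups
\[
\CH^j(M(n,e))\simeq\bigoplus_{\un\in\mathcal P_d}\CH^{j-b_\un}\big(\IM(M_\un(d),\cL_\un)\big).
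\]
\end{thm}

For $k=\CC$, the Hodge realisation of \eqref{eq:main} gives \cite[Thm 1.1]{MM} together with its extension to $A_n$. If moreover $d$ is coprime to $n$, then \eqref{eq:main} is the motivic $\chi$-independence of \cite{MSY}. In positive characteristic, the $\ell$-adic realisation gives the sheaf-theoretic correspondence, with no restriction on the characteristic in terms of $n$ or $g$.

\subsection{Motivic Ng\^o strings}
Let $k=\CC$, and set $K(n,d)\coloneqq\chi(n,d)_*\IM(M(n,d),\QQ)$. Its realisation $R\chi(n,d)_*\IC(M(n,d),\QQ)$ is a sum of Ng\^o strings \cite[Thm 3.8]{MM}. We show that this finer decomposition is algebraic too. For an irreducible closed subset $Z\subseteq A_n$, let $\cA_Z$ be the Jacobian of the normalisation of the reduced spectral curve over the generic point of $Z$. Let $h(\cA_Z)=\bigoplus_lh^l(\cA_Z)$ be the decomposition of \cite{DM}.

\begin{thm}[Motivic Ng\^o strings in arbitrary degree]\label{thm:strings}
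Let $k=\CC$ and $d\in\ZZ$.
\begin{enumerate}
\item Let $Z$ run over the supports of $R\chi(n,d)_*\IC(M(n,d),\QQ)$. There are local systems $\mathscr L_Z(d)$ with finite monodromy, depending on $d$ only through $\gcd(n,d)$, such that
\[
K(n,d)\simeq\bigoplus_Z\bigoplus_{l=0}^{2\dim Z}\IM\big(Z,h^l(\cA_Z)\otimes\mathscr L_Z(d)\big)\langle\codim Z\rangle .
\]
These intersection motives exist, and realise to shifted intersection complexes.
\item Every endomorphism of $K(n,d)$ with zero realisation is nilpotent.
\item Let $K_j$ be the sum of the terms in \emph{(1)} with $l+\codim Z=j$. For a relatively ample class $\eta$ on $M(n,d)$ and $i\geq0$, the component $K_{c_n-i}\langle i\rangle\to K_{c_n+i}$ of $\eta^i$ is an isomorphism.
\end{enumerate}
\end{thm}

For the supports that meet $A_n^{\mathrm{red}}$, the local systems $\mathscr L_Z(d)$ are computed in \cite{MMP}. Theorem \ref{thm:strings} does not decide whether there are other supports. It shows that the answer is the same for motives as for cohomology. Thus the full support question \cite[Question 1.5]{MM} has a positive answer if and only if $K(n,0)$ is the intersection motive of the generic Jacobian. A proof of full support is proposed in the recent draft \cite{CX}, which we do not use.

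\subsection{Compatibility with cup products}
A morphism $M(n,e)\to M(n,d)$ would induce a ring homomorphism on cohomology. The cycle that we construct has the same effect.

\begin{thm}[Linearity]\label{thm:linear}
Let $k=\CC$ and $\gcd(n,e)=1$. There is a homomorphism of graded algebras $H^*(M(n,d),\QQ)\to H^*(M(n,e),\QQ)$ for which the isomorphism
\[
H^*(M(n,e),\QQ)\simeq\bigoplus_{\un\in\mathcal P_d}\IH^{*-2b_\un}(M_\un(d),\cL_\un)(-b_\un)
\]
induced by \eqref{eq:main} is $H^*(M(n,d),\QQ)$-linear.
\end{thm}

\subsection{Strategy}
In \cite{MM} the Hitchin fibration is embedded in a universal compactified Jacobian, which restricts the argument to reduced curves. We instead let the Higgs field acquire two simple poles, and add a flag at each pole. This gives a diagram
\[
\begin{tikzcd}
& X_d\arrow[r,hook]\arrow[d,"\pi"'] & \cX_d\arrow[d]\\
M(n,d)\arrow[r] & N_d\arrow[r,hook,"{(\mathrm{id},0)}"] & N_d\times\fa ,
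\end{tikzcd}
\]
where $N_d$ parametrises Higgs bundles with poles, and $\fa$ records the eigenvalues of the residues. The family $\cX_d\to\fa$ is smooth. Over a dense open subset of $\fa$ stability is automatic, so one can permute the eigenvalues, and change the degree by Hecke modifications. Both operations specialise to correspondences between the central fibres $X_d$. Let $\cB_d$ be the sign-isotypic part of $h(X_d)$, suitably twisted. We prove two facts.
\begin{enumerate}
\item The direct image of $\cB_d$ to the Hitchin base is independent of $d$. Hecke modifications do not commute with the permutations. However, those of degree zero are unipotent modulo rational equivalence, so they have fractional powers, and a suitable fractional modification does commute.
\item The map $\pi$ is semismall, and $\cB_d$ is the sum of the motives $\IM(M_\un(d),\cL_\un)\langle b_\un\rangle$. A dimension estimate discards all Higgs bundles with a repeated stable summand. At the remaining points the computation is toric.
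\end{enumerate}
Adding flags and taking the sign part is a device of Hausel, Letellier and Rodriguez-Villegas for quivers \cite{HLRV}. It was applied to Higgs bundles of coprime degree in \cite{HMMS}, and to their Chow motives in \cite{MSY}. The action of permutations and modifications is a version for cycles of Yun's global Springer action \cite{Yun}.

For Theorem \ref{thm:strings} we prove a version of Ng\^o's theorem \cite[\S7]{Ngo} for Chow motives. The main point is that, up to algebraic equivalence, the self-intersection of a fibre is a sum of abelian varieties.

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec:motives} contains general facts on relative Chow motives.
\item Section \ref{sec:ngo} proves the motivic Ng\^o theorem, Theorem \ref{thm:ngo}. It is needed only for Theorem \ref{thm:strings}.
\item Section \ref{sec:parabolic} defines $\cB_d$ and proves independence of the degree; see Proposition \ref{prop:independence}.
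\item Section \ref{sec:singularities} computes $\cB_d$; see Theorem \ref{thm:local}.
\item Section \ref{sec:proofs} deduces the results stated above.
\end{itemize}

\subsection{Notation}
Varieties are quasi-projective over $k$, possibly reducible. Unless a base is specified, smooth means smooth over $k$. Chow groups have rational coefficients. Intersection complexes start in degree zero, and $\langle i\rangle$ stands for $[-2i](-i)$. Cohomology is $\ell$-adic, with $\ell$ invertible in $k$. In statements made over $\CC$ we use rational Betti cohomology.

\section{Relative Chow motives}\label{sec:motives}

The pseudo-abelian category $\CHM(S)$ is generated by objects $h(X)\langle i\rangle$, where $X$ is a smooth variety projective over $S$, and
\[
\Hom\big(h(X)\langle i\rangle,h(X')\langle i'\rangle\big)=\CH_{\dim X'+i'-i}(X\times_SX').
\]
It has \'etale pullbacks, projective pushforwards and external products. The realisation $\real$ sends $h(X)$ to the direct image of the constant sheaf. On morphisms it is the cycle map to the Borel--Moore homology of $X\times_SX'$, which is the group of morphisms between the realisations; see \cite{CH}. Over $\CC$ it lifts to the derived category of mixed Hodge modules, for instance by \cite{Jin,Tub}.

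\subsection{Supports}

\begin{lem}\label{lem:supports}
Let $Z\to S$ be finite and injective, and let $U$ be the complement of its image.
\begin{enumerate}
\item Restriction to $U$ is surjective on morphisms. Its kernel consists of the cycles supported over $Z$.
\item Pushforward identifies $\CHM(Z)$ with the full subcategory of motives that vanish on $U$.
\item Intersection motives are unique up to isomorphism. If $\IM(Y,Q\oplus Q')$ exists, it splits as $\IM(Y,Q)\oplus\IM(Y,Q')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the localisation sequence for Chow groups. In (2), pushforward is fully faithful because fibre products over $Z$ and over $S$ have the same reduction. If a summand of $h(X)$ vanishes on $U$, its projector is a combination of subvarieties $V\subseteq X\times_SX$ lying over $Z$. By de Jong's theorem, each $V$ has a smooth alteration $V'$ that is projective over $Z$, and $[V]$ factors through $h(V')$. So the motive is a summand of $\bigoplus h(V')$.

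For (3), extend two mutually inverse generic isomorphisms by (1). Both composites are of the form $1+\text{nilpotent}$, hence invertible. The splitting follows by lifting idempotents modulo a nil ideal.
\end{proof}

\subsection{Semismall motives}
A projective morphism $X\to S$, with $X$ smooth and equidimensional, is \emph{semismall} if $\dim X\times_SX\leq\dim X$. We call a motive \emph{semismall} if it is a summand of a sum of motives $h(X)\langle-\dim X/2\rangle$, with $X\to S$ semismall and $\dim X$ even. This class is stable under restriction to open subsets, finite pushforward and external product. The next lemma is essentially due to de Cataldo and Migliorini \cite{dCM}.

\begin{lem}\label{lem:semismall}
Let $K$ and $K'$ be semismall motives over $S$.
\begin{enumerate}
\item The complex $\real K$ is a semisimple perverse sheaf, and $\Hom(K,K')\otimes\QQ_\ell=\Hom(\real K,\real K')$.
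\item A morphism $K\to K'$ with invertible realisation is invertible. If $\real K\simeq\real K'$, then $K\simeq K'$.
\item Suppose that $\real K\simeq\bigoplus_i\IC(Y_i,L_i)\langle-\dim Y_i/2\rangle$, where the $Y_i$ are closed subvarieties of pure even dimension with no common component, and the $L_i$ are rational local systems with finite monodromy. Then this decomposition lifts to $K\simeq\bigoplus_i\IM(Y_i,L_i)\langle-\dim Y_i/2\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) is the decomposition theorem. If $X$ and $X'$ are semismall, then $\dim X\times_SX'\leq(\dim X+\dim X')/2$. Both groups of morphisms therefore have as a basis the components of exactly this dimension. Part (2) follows, since invertibility is a Zariski open condition, and an inverse solves a linear system defined over $\QQ$.

By (1), the algebra $\End(K)$ is semisimple. For $Y\subseteq S$ closed, the kernel of the restriction to $S\setminus Y$ is thus generated by a central idempotent. Again by (1), this idempotent realises to the projector onto the summands supported in $Y$. So the decomposition in (3) lifts to $K=\bigoplus K_i$, with $K_i\in\CHM(Y_i)$. By (2), $K_i$ is generically isomorphic to $L_i\langle-\dim Y_i/2\rangle$. By (1), a generically zero endomorphism of $K_i$ is zero.
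\end{proof}

\subsection{Specialisation}
Let $\fa$ be a vector space, and let $\fa^\circ$ be the complement of finitely many linear hyperplanes. A \emph{family} over $S$ is a variety $\cX$ that is projective over $S\times\fa$ and smooth over $\fa$. We write $\cX^\circ$ for its restriction to $\fa^\circ$, and $X$ for its fibre over $0$.

\begin{lem}\label{lem:sp}
For families $\cX$ and $\cX'$ over $S$, there are linear maps
\[
\spe\colon\Hom_{S\times\fa^\circ}\big(h(\cX^\circ),h(\cX'^\circ)\big)\to\Hom_S\big(h(X),h(X')\big)
\]
that preserve compositions and identities. An $S$-isomorphism $\varphi\colon\cX^\circ\to\cX'^\circ$ covering a linear automorphism of $\fa$ induces an isomorphism $\spe(\varphi)\colon h(X)\to h(X')$, functorially in $\varphi$. In cohomology $\spe(\varphi)$ sends $1$ to $1$. If two cohomology classes $u$ on $\cX$ and $u'$ on $\cX'$ correspond under $\varphi$, then $\spe(\varphi)$ intertwines the products with $u$ and $u'$.
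\end{lem}

\begin{proof}
Extend a cycle over $\fa$, and apply the Gysin map $0^!$ of the origin. Two extensions differ by a sum of cycles, each supported over one hyperplane. Such a cycle is killed by the Gysin map of that hyperplane, whose normal bundle is trivial, and hence by $0^!$. So $\spe$ is well defined. Composition of correspondences is built from the Gysin map of a diagonal and a proper pushforward, so it commutes with $0^!$ by \cite[Ch.~6]{Ful}.

If $\varphi$ covers $w$, regard it as an isomorphism with the family $w^*\cX'$, which also has central fibre $X'$. Functoriality holds because $0^!\circ w^*=0^!$. The closure $\Gamma$ of the graph pushes forward to $[w^*\cX']$, so $1$ is sent to $1$. Finally, the Borel--Moore class $(u-u')\cap[\Gamma]$ vanishes over $\fa^\circ$. Its Gysin pullback to a general line through $0$ thus comes from the central fibre, and is killed by the further pullback to $0$.
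\end{proof}

\subsection{Translations}

\begin{lem}\label{lem:unipotent}
Let $P\to S$ be a smooth commutative group scheme with connected fibres, acting on an $S$-scheme $V$ of finite type. For any section $s$ of $P$ and any $\alpha\in\CH_*(V)$, we have $(s^*-1)^m\alpha=0$ for $m\gg0$.
\end{lem}

\begin{proof}
We use Noetherian induction on a closed subset of $S$ over which $\alpha$ is supported. By the localisation sequence, and since field extensions are injective on rational Chow groups, we may assume that $S$ is a geometric point.

Let $P\to\cA$ be the maximal abelian quotient. It is a tower of torsors under $\Gm$ and $\mathbb G_a$, so the pullback $\CH_*(\cA\times V)\to\CH_*(P\times V)$ is surjective. Choose a class on $\cA\times V$ that maps to the pullback of $\alpha$ by the action. It defines a linear map $\CH_0(\cA)\to\CH_*(V)$, sending the image $[\bar t]$ of any $t\in P$ to $t^*\alpha$. By Bloch's theorem \cite{Blo}, the Pontryagin power $([\bar s]-[0])^{*m}$ vanishes for $m>\dim\cA$. Its image is $(s^*-1)^m\alpha$.
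\end{proof}

\section{Ng\^o theorem for Chow motives}\label{sec:ngo}

In this section $k=\CC$. Let $f\colon X\to B$ be a projective morphism of smooth varieties, with fibres of pure dimension $c$. Let $P\to B$ be a smooth commutative group scheme with connected fibres, acting on $X$ with affine stabilisers. For an irreducible closed subset $Z\subseteq B$, let $\cA_Z$ be the maximal abelian quotient of $P$ over the generic point of $Z$. We assume \emph{$\delta$-regularity}:
\begin{equation}\label{eq:delta}
\dim\cA_Z\geq c-\codim Z\qquad\text{for all }Z.
\end{equation}

\begin{thm}[Motivic Ng\^o theorem]\label{thm:ngo}
\leavevmode
\begin{enumerate}
\item An endomorphism of $h(X)\in\CHM(B)$ with nilpotent realisation is nilpotent.
\item Every direct summand $K$ of $h(X)$ has a decomposition $K=\bigoplus_ZK_Z$, indexed by the supports of $\real K$, such that $K_Z$ is an intersection motive on $Z$ and $Z$ is the only support of $\real K_Z$.
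\item For any such decomposition of $h(X)$, we have $\dim\cA_Z=c-\codim Z$ and
\[
K_Z\simeq\IM\big(Z,h(\cA_Z)\otimes L_Z\big)\langle\codim Z\rangle
\]
for some Artin motive $L_Z$.
\end{enumerate}
\end{thm}

We use two nilpotence theorems over a field. A homologically trivial endomorphism of the product of an Artin motive and the motive of an abelian variety is nilpotent \cite{Kim}. An algebraically trivial self-correspondence of a smooth projective variety is nilpotent \cite{Voe,Voi}.

\subsection{Invariant cycles}

\begin{lem}\label{lem:invariant}
Over an algebraically closed field of characteristic zero, let a connected commutative algebraic group $G$ act with affine stabilisers on a projective scheme $V$. Modulo algebraic equivalence, the span of the $G$-invariant subvarieties of $V$ is stable under the Chern classes of $G$-equivariant vector bundles.
\end{lem}

\begin{proof}
Chern classes are polynomials in Segre classes. Passing to projective bundles and normalising, it is enough to treat $c_1(\mathcal N)\cap[V]$, for $V$ normal and irreducible and $\mathcal N$ an equivariant line bundle.

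By \cite[Thm 2]{Bri}, applied to $G$ modulo the affine kernel of the action, there is an equivariant morphism
\begin{equation}\label{eq:brion}
\psi\colon V\to G/H,\qquad\text{with $H$ affine and $G/H$ an abelian variety.}
\end{equation}
After Stein factorisation, the fibre $V_0$ is normal and irreducible, and $V=G\times^HV_0$. Write $\mathcal N|_{V_0}$ as a difference of two very ample $H^0$-linearised bundles. Each has a section that is an eigenvector of the commutative affine group $H^0$, so $\mathcal N|_{V_0}$ has a rational eigensection. Now $H$ is the product of $H^0$ and a finite group. Taking the norm over the latter gives a rational section of a power $\mathcal N^m|_{V_0}$ on which $H$ acts by a character.

This character defines a homogeneous, hence algebraically trivial, line bundle $\mathcal N_0$ on $G/H$, such that $\mathcal N^m\otimes\psi^*\mathcal N_0^{-1}$ has a non-zero $G$-invariant rational section. The components of its divisor are invariant, because $G$ is connected.
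\end{proof}

\subsection{Self-intersection of a fibre}
Fix $Z$ of codimension $r$. Put $F=\CC(Z)$ and $\cA=\cA_Z$. Let $Y$ be an equivariant resolution of the reduced fibre of $f$ over $F$. After shrinking $B$ around the generic point of $Z$, we may view $Y$ as smooth and projective over $Z$, with a map $j\colon Y\to X$. Consider
\[
\iota\coloneqq j^*j_*\colon h(Y)\langle r\rangle\to h(X)\to h(Y).
\]
Generically this is a class in $\CH_{c-r}(Y\times_FY)$. It lifts the refined intersection form of \cite{dCM2}.

\begin{prop}\label{prop:iota}
\leavevmode
\begin{enumerate}
\item Over $\overline F$, the morphism $\iota$ is algebraically equivalent to one that factors through a sum of copies of $h(\cA)\langle r\rangle$. It is algebraically trivial if $\dim\cA>c-r$.
\item There is an Artin motive $L$ over $F$ such that, modulo homological equivalence, $\iota$ is a split epimorphism onto $Q\coloneqq h(\cA)\otimes L\langle r\rangle$ followed by a split monomorphism.
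\end{enumerate}
\end{prop}

\begin{proof}
(1) Shrinking $B$, choose a smooth map $B\to\mathbb A^{\dim Z}$ that is \'etale on $Z$, and pass to its geometric generic fibre. We may thus work over $\overline F$, with $X$ smooth of dimension $c+r$ and $Z$ a closed point $b$. By \cite[Prop.~6.1]{Ful}, $\iota$ is the pushforward of
\begin{equation}\label{eq:excess}
\big\{c(T_X)\cap s(Y\times_XY,\,Y\times Y)\big\}_{c-r}.
\end{equation}
Let $G$ be the group of sections of $P$ over $\mathcal O_{B,b}/\mathfrak m_b^2$. It is a commutative extension of $P_b$ by a vector group. It acts on the first infinitesimal neighbourhood of $X_b$ in $X$, so $T_X|_{X_b}$ is $G$-equivariant. The subscheme $Y\times_XY\subseteq Y\times Y$ is invariant under the diagonal action. Its Segre class is computed by powers of $\mathcal O(1)$ on the projective completion of the normal cone, and all these data are equivariant. By Lemma \ref{lem:invariant}, the class \eqref{eq:excess} is algebraically equivalent to a combination of invariant subvarieties of dimension $c-r$.

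Let $R$ be the kernel of $P_b\to\cA$. The identity component of any stabiliser lies in $R$, so every orbit has dimension at least $\dim\cA$. By \eqref{eq:delta}, an invariant subvariety of dimension $c-r$ exists only if $\dim\cA=c-r$, and then it is the orbit of a point fixed by $R$. Hence
\begin{equation}\label{eq:orbits}
\iota\sim_{\mathrm{alg}}\sum_im_i\,v_{i*}u_i^*,
\end{equation}
where $m_i\in\QQ$, and $u_i,v_i\colon\cA\to Y$ are orbit maps of $R$-fixed points.

(2) We may assume $\dim\cA=c-r$. By Borel's theorem, each geometric component of $Y$ has an $R$-fixed point. The corresponding orbit maps define
\[
\rho\colon h(Y)\to h(\cA)\otimes H^0(Y_{\overline F}).
\]
In cohomology $\rho$ does not depend on the chosen points. Indeed, the orbit maps from $P_b$ to a given component form a connected family, and $H^*(\cA)\to H^*(P_b)$ is injective. The composite of an orbit map with \eqref{eq:brion} is a translate of an isogeny. So, modulo homological equivalence, $\rho$ is a split epimorphism and its transpose $\rho^t$ is a split monomorphism.

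By \eqref{eq:orbits}, we have $\iota=\rho^t(1\otimes I)\rho$ in cohomology, for a unique rational endomorphism $I$ of $H^0(Y_{\overline F})$. Both $\rho$ and $I$ are Galois invariant. Take $L=\operatorname{im}I$, and average the cycles and their splittings to define them over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ngo}]
(1) Let $\alpha$ have zero realisation. Cycles supported over disjoint closed sets compose to zero, so there is a largest open set $U\subseteq B$ on which $\alpha$ is nilpotent. Replacing $\alpha$ by a power, assume $\alpha|_U=0$. Suppose that $Z$ is an irreducible component of $B\setminus U$. Near its generic point, $\alpha$ is the pushforward of a cycle $\beta$ on $Y\times_ZY$. Thus
\[
\alpha=j_*\beta j^*,\qquad\alpha^{m+1}=j_*\beta(\iota\beta)^mj^*,
\]
and $\iota\beta\iota=j^*\alpha j_*$ is homologically trivial.

Write $\iota\sim_{\mathrm{alg}}vu$ as in Proposition \ref{prop:iota}(1). Then $(u\beta v)^3$ is a homologically trivial endomorphism of a sum of copies of $h(\cA)\langle r\rangle$, so it is nilpotent. Hence a power of $\iota\beta$ is algebraically trivial, and so $\iota\beta$ is nilpotent over $\overline F$, and therefore over $F$. It follows that $\alpha$ is nilpotent near the generic point of $Z$, a contradiction.

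(2) By (1), non-zero summands of $h(X)$ have non-zero realisation, so $K$ is a finite sum of indecomposable motives. Suppose first that $K$ is indecomposable, with projector $p$. Modulo a nil ideal, $\End(K)$ is a finite-dimensional algebra with no non-trivial idempotent. So each of its elements is nilpotent or invertible.

Let $Z$ be a support of $\real K$. Let $H_Z$ be the generic stalk of the part of $Rf_*\QQ$ with support $Z$, and let $i$ be the inclusion of $Z$. Generically on $Z$, the map $i^!\to i^*$ is zero on the cohomology sheaves of all the other summands. Hence the realisation of $\iota$ factors as
\begin{equation}\label{eq:factor}
H^*(Y)\langle r\rangle\xrightarrow{\ a\ }H_Z\xrightarrow{\ a'\ }H^*(Y).
\end{equation}
The kernel of the map from $H^m$ of a proper variety to $H^m$ of a resolution has weights $<m$. Since $H_Z$ is pure, $a'$ is injective. Dually, $a$ is surjective.

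Proposition \ref{prop:iota}(2) provides a cycle $\beta$ with $\iota\beta\iota=\iota$ in cohomology, that is, with $a\beta a'=1$. Extend $j_*\beta j^*$ to an endomorphism $\epsilon$ of $h(X)$ supported over $Z$. It acts as the identity on the part of the perverse cohomology with support $Z$. So $p\epsilon p$ is not nilpotent, and is thus an automorphism of $K$. It follows that $K$ vanishes off $Z$. As this holds for every support, $Z$ is the only one.

For general $K$, group the indecomposable summands by their support. A generically zero endomorphism of $K_Z$ acts trivially on perverse cohomology. Its realisation is then nilpotent, and (1) shows that $K_Z$ is an intersection motive.

(3) As $H_Z\neq0$, Proposition \ref{prop:iota}(1) gives $\dim\cA=c-r$. Composing $j_*$ and $j^*$ with the splittings of Proposition \ref{prop:iota}(2), we obtain morphisms $Q\to K_Z$ and $K_Z\to Q$ over a dense open subset of $Z$. By \eqref{eq:factor}, they are mutually inverse on cohomology sheaves. Both composites are then unipotent: on $Q$ by \cite{Kim}, and on $K_Z$ by (1), applied over an open subset of $B$.
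\end{proof}

\section{Parabolic Higgs bundles}\label{sec:parabolic}

The field $k$ is again arbitrary. We define the motive $\cB_d$ and compare different degrees.

\subsection{Moduli spaces}
Fix a divisor $\Sigma=p_1+p_2$ of two distinct points of $C$.\footnote{One point would suffice, except when $n=2$ and $k$ has characteristic $2$.} Let $\fN_d$ be the stack of semistable pairs $(E,\phi\colon E\to E\otimes\omega_C(\Sigma))$ of rank $n$ and degree $d$, rigidified by the scalars. Let $N_d$ be its moduli space. It is projective over $B\coloneqq\bigoplus_{i=1}^nH^0(C,\omega_C(\Sigma)^{\otimes i})$, which contains $A_n$ as a closed subspace. The stack $\fN_d$ is smooth, since the obstruction space at a pair $F$ is dual to $\Hom(F,F(-\Sigma))=0$. The natural map $M(n,d)\to N_d$ is finite and injective.

Put $G=\GL_n\times\GL_n$, with Lie algebra $\fg$ and Weyl group $W=\fS_n\times\fS_n$. Its flag variety has dimension $\nu\coloneqq n(n-1)$. Let $\fg_0\subset\fg$ be the hyperplane where the two traces add up to zero, and let $\fa$ be the space of diagonal matrices in $\fg_0$. The residues of $\phi$ define
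\[
\res\colon\fN_d\to[\fg_0/(G/\Gm)].
\]

Choose rational weights $\alpha_{p,1}>\dots>\alpha_{p,n}$ for $p\in\Sigma$, with total sum zero, such that no proper non-empty subfamily has sum zero. Let $\cX_d$ parametrise semistable pairs $(E,\phi)$ together with full flags $E_{p,\bullet}$ in the fibres over $\Sigma$ that are preserved by the residues, and such that
\[
\sum_{p,j}\alpha_{p,j}\dim\frac{E'_p\cap E_{p,j}}{E'_p\cap E_{p,j-1}}<0
\]
for every proper non-zero Higgs subbundle $E'$ of slope $d/n$. This is the moduli space of stable parabolic Higgs bundles for small generic weights. It is quasi-projective, with proper Hitchin map \cite{Yok}. The ordered eigenvalues of the residues therefore give a projective morphism $\cX_d\to N_d\times\fa$. We denote by $\pi\colon X_d\to N_d$ its fibre over $0\in\fa$.

\begin{lem}\label{lem:smooth}
The morphism $\cX_d\to\fa$ is smooth of relative dimension $2c_n+2\nu$. The morphism $\res$ is smooth at every \emph{simple} pair, that is, at every pair whose endomorphisms are scalar.
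\end{lem}

\begin{proof}
The relative deformation complexes are
\[
\big[\mathcal Par\mathcal End(E)\to\mathcal{SP}ar\mathcal End(E)\otimes\omega_C(\Sigma)\big]\quad\text{and}\quad\big[\mathcal End(E)(-\Sigma)\to\mathcal End(E)\otimes\omega_C\big],
\]
where parabolic maps preserve the flags and strongly parabolic maps shift them. In both cases Serre duality identifies $\mathbb H^2$ with the dual of the space of endomorphisms, which is $k$. So the trace $\mathbb H^2\to H^1(C,\omega_C)$ is an isomorphism. It sends the obstruction class to the obstruction to lifting the form $\operatorname{tr}\phi$ with prescribed residues. This vanishes, as the residues add up to zero. The dimension follows from Riemann--Roch.
\end{proof}

\subsection{The sign part}
Let $\fa^\circ\subset\fa$ be the set of $t=(t_{p,j})$ whose entries at each $p$ are distinct, and such that $\sum_p\sum_{j\in I_p}t_{p,j}\neq0$ whenever $0<|I_{p_1}|=|I_{p_2}|<n$. It is the complement of finitely many hyperplanes, and it is $W$-stable.

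A pair with eigenvalues in $\fa^\circ$ has an integral spectral curve. Otherwise the trace of a proper factor of the characteristic polynomial would violate the residue theorem. Such a pair is therefore stable, and its invariant flags correspond to the orderings of the eigenvalues. So $W$ acts on $\cX_d^\circ$ over $N_d$. By Lemma \ref{lem:sp}, it acts on $h(X_d)\in\CHM(N_d)$.

\begin{defn}
We set $\cB_d\coloneqq h(X_d)^{\sgn}\langle-\nu\rangle\in\CHM(N_d)$, where the superscript denotes the isotypic part for the sign character of $W$.
\end{defn}

Let $\cU$ be a variety with an \'etale map to the simple locus of $\fN_d$. Let $\cX_\cU$ parametrise the points of $\cU$ together with arbitrary invariant full flags. By Lemma \ref{lem:smooth}, it is a smooth pullback of the Grothendieck simultaneous resolution of $\fg_0$. It is thus a family over $\cU$, and $W$ acts on $h(X_\cU)$ as above. Let $\cU_0\subseteq\cU$ be the smooth subvariety where the residues vanish. On any space of flags, let $\Delta$ denote the top Chern class of the rank $\nu$ bundle of nilradicals.

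\begin{lem}\label{lem:springer}
The flag bundle over $\cU_0$ defines an isomorphism $h(\cU_0)\langle\nu\rangle\simeq h(X_\cU)^{\sgn}$ in $\CHM(\cU)$. It sends $u|_{\cU_0}$ to $u\Delta$ for all $u\in H^*(\cU)$. In particular, $\cB_e\simeq h(M(n,e))$ if $\gcd(n,e)=1$.
\end{lem}

\begin{proof}
The map $X_\cU\to\cU$ is a smooth pullback of the Springer resolution, so it is semismall. The Grothendieck resolution is small, so the deck transformations extend uniquely to its direct image. The closures of their graphs give such an extension. Hence our action realises to the Springer action.

The sign representation occurs in the Springer sheaf exactly once, on the summand supported at the zero orbit \cite{BM}. The inclusion of this summand is given by the fundamental class of the flag variety. Lemma \ref{lem:semismall}(2) now gives the isomorphism. The flag bundle over $\cU_0$ is the zero locus in $X_\cU$ of the residue, seen as a regular section of the bundle of nilradicals, so its class is $\Delta$. For the last claim take $\cU=N_e$.
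\end{proof}

\subsection{Fractional Hecke modifications}\label{sec:hecke}
Let $B^\circ\subset B\times\fa^\circ$ be the space of characteristic polynomials with an ordering of their roots over $\Sigma$. The spectral curves over $B^\circ$ are integral, and have sections $y_1,\dots,y_n$ through their smooth points above $p_1$. The variety $\cX_d^\circ$ is their relative compactified Jacobian. For $\lambda\in\ZZ^n$ with sum $|\lambda|$, tensoring the spectral sheaf with $\mathcal O(\sum\lambda_iy_i)$ gives an isomorphism $\cX_d^\circ\simeq\cX^\circ_{d+|\lambda|}$. Let
\[
H^\lambda\colon h(X_d)\to h(X_{d+|\lambda|})
\]
be its specialisation, a morphism in $\CHM(B)$. By Lemma \ref{lem:sp},
\begin{equation}\label{eq:relations}
H^0=1,\qquad H^\lambda H^\mu=H^{\lambda+\mu},\qquad wH^\lambda w^{-1}=H^{w\lambda},
\end{equation}
where $W$ acts on $\ZZ^n$ through its first factor.

\begin{prop}[Independence of the degree]\label{prop:independence}
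For all $d$ and $d'$, there is a $W$-equivariant isomorphism $\Theta\colon h(X_d)\simeq h(X_{d'})$ in $\CHM(B)$. Hence $\cB_d$ and $\cB_{d'}$ have isomorphic direct images to $B$.
\end{prop}

\begin{proof}
If $|\lambda|=0$, the modification is the translation by a section of the relative Jacobian. Apply Lemma \ref{lem:unipotent} to the diagonal in $\cX_d^\circ\times_{B^\circ}\cX_d^\circ$, with the Jacobian acting on one factor. It shows that the translation is a unipotent correspondence, and so $H^\lambda$ is unipotent too.

It follows that $\lambda\mapsto H^\lambda$ is a polynomial function on the affine lattice $\{|\lambda|=d'-d\}$, with values in the $\QQ$-vector space $\Hom(h(X_d),h(X_{d'}))$. It therefore extends to rational $\lambda$ with the same sum. The identities \eqref{eq:relations} persist by Zariski density. Take $\Theta=H^{\lambda_0}$, where $\lambda_0=\frac{d'-d}{n}(1,\dots,1)$. Its inverse is $H^{-\lambda_0}$, and it commutes with $W$ because $\lambda_0$ is $W$-invariant.
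\end{proof}

\section{Singularities of Dolbeault moduli spaces}\label{sec:singularities}

In this section we compute $\cB_d$ for arbitrary $d$.

\subsection{Dimension of the fibres}
Let $x=\bigoplus_iF_i^{\oplus m_i}$ be a point of $\pi(X_d)$, where the $F_i$ are distinct stable pairs of ranks $n_i$. The residues of $F_i$ lie in a nilpotent orbit $O_i$ of $\GL_{n_i}\times\GL_{n_i}$. Put
\[
\gamma_i\coloneqq c_{n_i}+\tfrac12\dim O_i\geq2 .
\]
By Lemma \ref{lem:smooth}, the points with given data $(n_i,m_i,O_i)$ form a stratum of dimension $2\sum_i\gamma_i$. We call $x$ \emph{multiplicity free} if all the $m_i$ are $1$. The next estimate adapts an argument of Crawley-Boevey for quivers \cite{CB}.

\begin{prop}\label{prop:dimension}
We have
\[
\dim\pi^{-1}(x)\leq\tfrac12\dim X_d-\sum_i\gamma_i-\sum_i(m_i-1)(\gamma_i-1).
\]
Hence $\pi$ is semismall, and every support of $R\pi_*\QQ_\ell$ is a component of the closure of a multiplicity free stratum.
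\end{prop}

\begin{proof}
We need pairs $\mathcal G$ of any rank $\rho$, with $n$-step flags at $\Sigma$ that have arbitrary jumps $\mu_{p,j}\geq0$ and are shifted by the residues. The groups $\Ext^i(\mathcal G',\mathcal G)$ are the hypercohomology of
\[
\mathcal Par\mathcal Hom(\mathcal G',\mathcal G)\to\mathcal{SP}ar\mathcal Hom(\mathcal G',\mathcal G)\otimes\omega_C(\Sigma).
\]
Serre duality gives $\Ext^2(\mathcal G',\mathcal G)=\Hom(\mathcal G,\mathcal G')^\vee$. By Riemann--Roch, the negative of the Euler form is the symmetric form
\[
\mathcal G\cdot\mathcal G'=(2g-2)\rho\rho'+\sum_p\Big(\rho\rho'-\sum_j\mu_{p,j}\mu'_{p,j}\Big).
\]
So the stack of extensions of $\mathcal G'$ by $\mathcal G$ has dimension $\mathcal G\cdot\mathcal G'+\dim\Hom(\mathcal G,\mathcal G')$.

Let $\mathcal G$ be a point of $\pi^{-1}(x)$, with underlying pair $F$. Choose a filtration $0=F^0\subset\dots\subset F^s=F$ such that $F^l/F^{l-1}\simeq F_{i_l}^{\oplus a_l}$ is a whole non-zero isotypic part of the socle of $F/F^{l-1}$. Let $\mathcal G_l$ be this graded piece, with its induced flags. There are finitely many possibilities for the $i_l$, the $a_l$ and the jumps, so we fix them.

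Let $l^+$ be the next index with $i_{l^+}=i_l$, and put $a_{l^+}=0$ if there is none. No graded piece strictly between $l$ and $l^+$ involves $F_{i_l}$. So $\Hom(F_{i_l},F/F^l)$ injects into $\Hom(F_{i_l},F/F^{l^+-1})$, which has dimension $a_{l^+}$. Thus the parabolic morphisms from $\mathcal G_l$ to $F/F^l$ form a space of dimension at most $a_la_{l^+}$.

The flags with jumps $\mu_j$ that are shifted by a nilpotent $\rho\times\rho$ matrix with orbit $O$ form a variety of dimension at most $\frac12(\rho^2-\sum\mu_j^2-\dim O)$; see \cite{Spa}. The residues of $F_i^{\oplus a}$ have an orbit of dimension $a^2\dim O_i$, and $\Aut(F_i^{\oplus a})=\GL_a$. So the stack of possible $\mathcal G_l$ has dimension at most $\frac12\,\mathcal G_l\cdot\mathcal G_l-a_l^2\gamma_{i_l}$.

Adding up, the stack of filtered objects has dimension at most
\[
\tfrac12\,\mathcal G\cdot\mathcal G-\sum_la_l^2(\gamma_{i_l}-1)-\sum_l\big(a_l^2-a_la_{l^+}\big).
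\]
The same bound holds after forgetting the filtration, since that map is representable. Over the indices with $i_l=i$, we have $\sum a_l^2\geq m_i$. We also have $\sum(a_l^2-a_la_{l^+})\geq1$, because this quadratic form is positive definite. Finally $\dim X_d=\mathcal G\cdot\mathcal G+2$, and passing from the stack of stable objects to $X_d$ raises dimensions by one. This proves the estimate, and semismallness.

If $x$ is a general point of a support $Y$, then $2\dim\pi^{-1}(x)\geq\dim X_d-\dim Y$. As $\dim Y\leq2\sum\gamma_i$, equality holds and all the $m_i$ are $1$.
\end{proof}

\begin{rmk}
The same count without poles shows that strictly semistable Higgs bundles form a stack of dimension less than $2c_n-1$. The stack of all semistable Higgs bundles is locally cut out by $2n^2-1$ equations in a smooth stack of dimension $2gn^2$, so its components have dimension at least $2c_n-1$. Hence $M_{\{n\}}(d)=M(n,d)$ in every characteristic.
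\end{rmk}

\subsection{A toric computation}
Fix $\un$, and put $b=b_\un$ and $e_{ij}=n_in_j(2g-2)$. Let $T=\Gm^r/\Gm$. Let $V'$ be the representation of $T$ in which the weight $x_i-x_j$ occurs $e_{ij}$ times, for all $i\neq j$. Let $\theta=\sum\theta_ix_i$ be a character of $T$ with no vanishing proper partial sum. Then $V'/\!\!/_\theta T$ is the Lawrence toric variety of \cite[\S4]{MM}. We denote by $\mathcal C_\theta$ its fibre over the origin of $V'/\!\!/T$.

\begin{lem}\label{lem:toric}
The map $\Sym^bX^*(T)_{\QQ_\ell}\to H^{2b}(\mathcal C_\theta)$ given by Chern classes is surjective. Its kernel is $\fS_\un$-stable and independent of $\theta$, and the quotient is isomorphic to $\Lie_r$.
\end{lem}

\begin{proof}
The nullcone of $V'$ is the union, over the total orders of $\{1,\dots,r\}$, of the sums of the positive weight spaces. Such a subspace has stable points exactly when all proper initial sums of the $\theta_i$ are positive. This happens for one order in each class under cyclic rotation. So $\mathcal C_\theta$ has $(r-1)!$ components, each a smooth projective toric variety of dimension $b$. The map in question is given by intersection numbers on these components. They do not depend on $k$, so we may compute over $\CC$.

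By \cite[Thm 1.1]{HS}, the ring $H^*(\mathcal C_\theta)$ is the quotient of $\Sym X^*(T)$ by the ideal generated by the products $\prod_{i\in I,\,j\notin I}(x_i-x_j)^{e_{ij}}$, for $I$ proper and non-empty. Let $\mathrm{Conf}\subset\CC^r/\CC$ be the complement of the diagonals, and let $dx$ be a constant volume form. Consider the residue map, as in \cite{BV},
\[
\Sym^bX^*(T)_\CC\to H^{r-1}(\mathrm{Conf},\CC),\qquad u\mapsto\Big[\frac{u\,dx}{\prod_{i<j}(x_i-x_j)^{e_{ij}}}\Big].
\]
It is surjective, since logarithmic forms span the target. A multiple of a generator of the ideal gives a form that is regular on the complement of an arrangement of rank less than $r-1$, so its class is zero. The target has dimension $(r-1)!$, so the map induces an isomorphism from $H^{2b}(\mathcal C_\theta)$.

The denominator is $\fS_\un$-invariant because the $e_{ij}$ are even, while $dx$ transforms by the sign. Finally, $\sgn\otimes H^{r-1}(\mathrm{Conf},\CC)\simeq\Lie_r\otimes\,\CC$ by \cite{LS}.
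\end{proof}

\subsection{Local model at a multiplicity free point}

\begin{prop}\label{prop:stalk}
The stalk of $\real\cB_d$ vanishes at every multiplicity free point with a non-zero residue. On $M^\circ_\un(d)$ we have $\mathcal H^{2b_\un}(\real\cB_d)\simeq\cL_\un\otimes\QQ_\ell$.
\end{prop}

\begin{proof}
Let $x$ be the point $F=F_1\oplus\dots\oplus F_r$. Its stabiliser in $\fN_d$ is the torus $T$. We apply Luna's slice theorem, which holds for this stabiliser in any characteristic \cite{BR}. It gives an \'etale neighbourhood $N'\to N_d$ of $x$ over which $\fN_d$ is $[U/T]$. Here $U$ is smooth and affine, with a fixed point $0$ over $x$ and a strongly \'etale map to $V\coloneqq\Ext^1(F,F)$.

The non-zero weights of $V$ are the roots $x_i-x_j$. So $T$ acts freely on the $\theta$-semistable locus. The quotient $\cU\coloneqq U/\!\!/_\theta T$ is thus projective over $N'$, and \'etale over the simple locus of $\fN_d$. Stable pairs are $\theta$-stable. Hence the two families $\cX_d\times_{N_d}N'$ and $\cX_\cU$ over $N'$ coincide over $\fa^\circ$, compatibly with $W$. Lemmas \ref{lem:sp} and \ref{lem:springer} give
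\begin{equation}\label{eq:localmodel}
\cB_d|_{N'}\simeq h(\cU_0)\qquad\text{in }\CHM(N').
\end{equation}
So the stalk of $\real\cB_d$ at $x$ is the cohomology of the fibre of $\cU_0$ over $x$. This fibre is empty if $F$ has a non-zero residue.

Now let $x\in M^\circ_\un(d)$. After shrinking $N'$, trivialise equivariantly the fibres of the universal bundle over $\Sigma$. Then $\res$ becomes an equivariant map $U\to\fg$ vanishing at $0$. Its differential sits in the exact sequence
\[
0\to\Ext^1_0(F,F)\to V\to\fg\to\Ext^2_0(F,F)\to0,
\]
where $\Ext_0$ refers to Higgs bundles without poles. The last term is dual to $\End(F)$, so it has weight zero. The part of the first term with non-zero weights is $V'$, by Riemann--Roch.

We may therefore include the components of $\res$ of non-zero weight among the coordinates $U\to V$. The other components are invariant functions, so they vanish on the nullcone. It follows that the reduced fibre of $\cU_0$ over $x$ is $\mathcal C_\theta$.

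It remains to find the monodromy. A polynomial $u\in\Sym^bX^*(T)$ defines a cohomology class on $[U/T]$. Its germ at $x$ is intrinsic, because a line bundle on $[U/T]$ with trivial character at $0$ is trivial over a neighbourhood of $x$. The nearby points of $M^\circ_\un(d)$ are fixed points of $U$, so the same class serves for all of them. Thus $u\mapsto u\Delta$ defines a morphism of sheaves on $M^\circ_\un(d)$ to $R^{2b+2\nu}\pi_*\QQ_\ell$. Its source is the local system with fibres $\Sym^bX^*(\Aut(F)/\Gm)_{\QQ_\ell}$, whose monodromy permutes the $x_i$.

By the cohomological statements in Lemmas \ref{lem:sp} and \ref{lem:springer}, this morphism lands in the sign part. Under \eqref{eq:localmodel}, its stalk is the map of Lemma \ref{lem:toric}. That lemma concludes the proof.
\end{proof}

\begin{thm}[Local motivic correspondence]\label{thm:local}
The motive $\cB_d\langle-c_n\rangle$ is semismall, and
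\[
\cB_d\simeq\bigoplus_{\un\in\mathcal P_d}\IM(M_\un(d),\cL_\un)\langle b_\un\rangle\qquad\text{in }\CHM(N_d).
\]
These intersection motives realise to the corresponding intersection complexes.
\end{thm}

\begin{proof}
Semismallness is Proposition \ref{prop:dimension}. Together with Proposition \ref{prop:stalk}, it shows that the supports of the semisimple perverse sheaf $\real\cB_d[2c_n]$ are components of the $M_\un(d)$. The local system carried by $M_\un(d)$ is generically $\mathcal H^{2b_\un}(\real\cB_d)$, which is $\cL_\un\otimes\QQ_\ell$. Now apply Lemma \ref{lem:semismall}(3).
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:local} gives the existence and the realisation of the intersection motives. It also identifies the right side of \eqref{eq:main} with the direct image of $\cB_d$ to $B$. Lemma \ref{lem:springer} identifies the left side with the direct image of $\cB_e$. The two are isomorphic in $\CHM(B)$ by Proposition \ref{prop:independence}, and hence in $\CHM(A_n)$ by Lemma \ref{lem:supports}(2).
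\end{proof}

\begin{rmk}\label{rmk:product}
Let $\sigma\colon\prod_iM(n_i,d_i)\to M_\un(d)$ be the direct sum map, which is finite. Then
\[
\IM(M_\un(d),\cL_\un)\simeq\Big(\sigma_*\big(\boxtimes_i\IM(M(n_i,d_i),\QQ)\big)\otimes\Lie_r\Big)^{\fS_\un}.
\]
Indeed, up to a common twist both sides are semismall motives with the same realisation, so Lemma \ref{lem:semismall}(2) applies.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
The identity component of the Picard scheme of the spectral curves acts on $M(n,e)$ with affine stabilisers, and is $\delta$-regular on all of $A_n$; see \cite[Thm A]{dCFFM}. So Theorem \ref{thm:ngo} applies to $\chi(n,e)$, and \eqref{eq:delta} reads $\dim\cA_Z\geq\dim Z$. By Theorem \ref{thm:main}, $K(n,d)$ is a direct summand of $h(M(n,e))$. This proves (2), and gives a decomposition
\[
K(n,d)\simeq\bigoplus_Z\IM(Z,Q_Z)\langle\codim Z\rangle,\qquad\dim\cA_Z=\dim Z.
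\]

We show by induction on $n$ that $Q_Z\simeq h(\cA_Z)\otimes\mathscr L_Z(d)$ for an Artin motive $\mathscr L_Z(d)$. Let $\un\neq\{n\}$. By Remark \ref{rmk:product}, the corresponding summand of \eqref{eq:main} is obtained from $\boxtimes_iK(n_i,d_i)\otimes\Lie_r\langle b_\un\rangle$ by pushing forward along the finite multiplication map and taking invariants. A tuple of supports $Z_i\subseteq A_{n_i}$ contributes a motive whose only support is the image $Z$ of $\prod Z_i$, with twist $b_\un+\sum\codim Z_i=\codim Z$. We have
\[
\dim\cA_Z\geq\dim Z=\sum\dim Z_i=\sum\dim\cA_{Z_i}.
\]
The normalisation of any component of a spectral curve has positive genus. So the generic curves of the $Z_i$ have no common component, and $\prod\cA_{Z_i}$ is canonically the pullback of $\cA_Z$. By induction and the projection formula, the contribution to $Z$ is generically $h(\cA_Z)\langle\codim Z\rangle$ times an Artin motive. The group $\fS_\un$ acts through the Artin factor.

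Comparing with Theorem \ref{thm:ngo}(3), we obtain over $\CC(Z)$ an isomorphism
\[
Q_Z\oplus\big(h(\cA_Z)\otimes L'_Z\big)\simeq h(\cA_Z)\otimes L_Z
\]
with $L'_Z$ Artin. In cohomological degree zero, it shows that $L_Z\simeq\mathscr L_Z(d)\oplus L'_Z$ for some $\mathscr L_Z(d)$. The endomorphism rings of these motives are finite-dimensional modulo nil ideals, so the Krull--Schmidt theorem lets us cancel $h(\cA_Z)\otimes L'_Z$. By induction, $L'_Z$ depends only on $\gcd(n,d)$, and so does $\mathscr L_Z(d)$. Lemma \ref{lem:supports}(3) gives the splitting according to $l$. This proves (1).

For an abelian variety $\cA$ of dimension $a$, we have $h^{a-i}(\cA)\langle i\rangle\simeq h^{a+i}(\cA)$ by \cite{Kun}. By (1) and the uniqueness of intersection motives, $K_{c_n-i}\langle i\rangle$ and $K_{c_n+i}$ are therefore abstractly isomorphic. This turns the component of $\eta^i$ into an endomorphism. Its realisation is invertible, by the relative hard Lefschetz theorem. It is thus invertible in the finite-dimensional algebra of endomorphisms modulo homological equivalence, and hence invertible by (2).
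\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\mathbb E$ be a universal bundle on $C\times\cX_d$. Call \emph{tautological} the K\"unneth components of $\ch(\mathbb E)\exp(-c_1(\mathbb E)/n)$, and the components of $c_1(\mathbb E)$ along $H^1(C)$. These classes do not depend on the choice of $\mathbb E$, and they are defined by the same formulas in every degree. In degree $e$ they come from $N_e$, and they generate the ring $H^*(M(n,e),\QQ)$ by Markman's theorem \cite[Thm 7]{Mar}.

We claim that $\Theta\colon H^*(X_d)\to H^*(X_e)$ commutes with the product by any tautological class $u$. Let $\mathbb L_1,\dots,\mathbb L_n$ be the graded pieces of the flag at $p_1$. The modification of \S\ref{sec:hecke} replaces $\ch(\mathbb E)$ by
\begin{equation}\label{eq:ch}
\ch(\mathbb E)+[p_1]\cdot\sum_i\lambda_i\ch(\mathbb L_i).
\end{equation}
Let $u_\lambda\in H^*(\cX_d)$ be the class obtained by using \eqref{eq:ch} in the formula for $u$. By Lemma \ref{lem:sp}, we have $u\circ H^\lambda=H^\lambda\circ u_\lambda$ for all integral $\lambda$ with $|\lambda|=e-d$. Both sides are polynomial in $\lambda$, so the identity holds at $\lambda_0=\frac{e-d}n(1,\dots,1)$. There \eqref{eq:ch} equals $\ch(\mathbb E)\exp\big(\frac{e-d}{n}[p_1]\big)$, so $u_{\lambda_0}=u$. This proves the claim.

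The product with $u$, followed by the sign projector, is a morphism of complexes $\real\cB_d\to\real\cB_d[\deg u]$ on $M(n,d)$. So it commutes, in the graded sense, with the action of $H^*(M(n,d))$ on $H^*(\real\cB_d)$. By the claim, the isomorphism $H^*(\real\cB_d)\simeq H^*(M(n,e))$ takes this operator to the cup product with $u$.

Consequently, any $v\in H^*(M(n,d))$ acts on $H^*(M(n,e))$ by an operator that commutes with the products by a set of ring generators. Such an operator is the cup product with its value $\varrho(v)$ at $1$. The map $\varrho$ is then a homomorphism of graded algebras, with the required property.
\end{proof}

\end{document}
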